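\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Latch}{Latch}
\DeclareMathOperator{\Match}{Match}
\DeclareMathOperator{\colim}{colim}

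\begin{document}

\title[The fundamental theorem, by localizing twice]{The fundamental theorem of model $\infty$-categories, by localizing twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mazel-Gee's theorem that cylinder and path objects compute the hom-spaces in the localization of a model $\infty$-category. We invert the acyclic cofibrations first and the remaining weak equivalences afterwards. Each step is controlled by the same consequence of Yoneda's lemma. The proof needs no functorial factorizations, no spaces of zigzags, and no comparison with the localization of the fibrant or cofibrant objects.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Localizing a model $\infty$-category in two steps}

The localization $\M[\bW^{-1}]$ of an $\infty$-category is specified by a universal property, which does not directly describe its hom-spaces. When $\bW$ belongs to a model structure, a description is supplied by Mazel-Gee's \bit{fundamental theorem of model $\infty$-categories} \cite[Theorem 1.9]{MG3}. In this paper we give a simpler proof of that theorem, under its original hypotheses.

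\begin{thm*}[\ref{main}]
In a model $\infty$-category $\M$, let $X^\bullet$ be any cylinder object for a cofibrant object $x$, and let $Y_\bullet$ be any path object for a fibrant object $y$. Then the three spaces
\[ |\hom_\M(X^\bullet,y)|, \qquad \|\hom_\M(X^\bullet,Y_\bullet)\|, \qquad |\hom_\M(x,Y_\bullet)| \]
are canonically equivalent to $\hom_{\M[\bW^{-1}]}(x,y)$.
\end{thm*}

If the functor $|\hom_\M(X^\bullet,-)|$ inverted every weak equivalence, Yoneda's lemma would identify it with $\hom_{\M[\bW^{-1}]}(x,-)$. The difficulty is that in general it does not. It inverts the acyclic fibrations and the weak equivalences between fibrant objects, but the axioms provide no fibrant replacement functor with which to correct it on other objects.

We get around this by factoring the localization as
\[ \M \longrightarrow \N = \M[(\bW\cap\bC)^{-1}] \longrightarrow \cL = \M[\bW^{-1}], \]
where $\bW\cap\bC$ consists of the acyclic cofibrations.
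\begin{itemize}
\item The functor $|\hom_\M(-,Y_\bullet)|$ inverts \textit{all} acyclic cofibrations. So the Yoneda argument applies to $\M\to\N$, in the source variable.
\item In $\N$, every object is equivalent to a fibrant one. Together with the first step, this implies that $|\hom_\N(X^\bullet,-)|$ inverts \textit{all} weak equivalences. So the Yoneda argument applies to $\N\to\cL$, in the target variable.
\end{itemize}

\begin{rem}
For model 1-categories the theorem is due to Dwyer--Kan \cite[Proposition 4.4]{DK}, with a correction by Mandell \cite[\S 7]{Mandell}. The proof in \cite{MG3} adapts their strategy. It passes through three $\infty$-categories of zigzags, and reaches the localization by way of a three-arrow calculus, the hammock localization, the universal property of the Rezk nerve, and Theorems $\mathrm{B}_n$ and $\mathrm{C}_n$. Arakawa--Cnossen have since simplified the proofs of that universal property \cite{AC1} and of the description of hom-spaces by zigzags \cite{AC2}. We neither use nor reprove any of these results.
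\end{rem}

\begin{rem}\label{comparison}
The closest earlier argument, and the shortest known to us, is that of Arakawa--Carranza--Kapulkin \cite[Corollary 3.1]{ACK}, written for model 1-categories. What we have called the Yoneda argument is their \textit{derived mapping space lemma}. They apply it once, inside the subcategory $\M^c$ of cofibrant objects. To return to $\M$, they quote Cisinski's theorem that $\M^c\subset\M$ induces an equivalence on localizations \cite[Theorem 7.5.18]{Cis}. In the absence of functorial factorizations, that theorem is where the difficulty described above is overcome.

Our proof shares with theirs the derived mapping space lemma and the elementary properties of resolutions, which we prove below for model $\infty$-categories. The simplification is that Cisinski's theorem is no longer needed: the two short Propositions \ref{first step} and \ref{second step} take its place. For model $\infty$-categories it then follows as Corollary \ref{fibrant objects}.
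\end{rem}

\begin{rem}
Intermediate localizations have been used before. Gabriel--Zisman invert the anodyne extensions of simplicial sets \cite[Chapter IV]{GZ}, and localizations at trivial fibrations are studied in \cite{Nuiten} and \cite[Chapter 7]{Cis}. Our second step also has a 1-categorical precedent in the Cartan--Eilenberg categories of \cite{GNPR}. There one first inverts a class of strong equivalences, and then considers the objects whose corepresented functors invert all weak equivalences.
\end{rem}

\subsection{Conventions}

A \bit{model $\infty$-category} \cite[\S 1]{MG1} is an $\infty$-category $\M$ with finite limits and colimits, together with wide subcategories $\bW$, $\bC$, $\bF$ of weak equivalences, cofibrations, and fibrations that satisfy Quillen's two-out-of-three, retract, lifting, and factorization axioms. Lifts and factorizations are only required to exist. By the usual retract argument, the (acyclic) cofibrations and the (acyclic) fibrations are characterized by their lifting properties. Hence the former are stable under pushout and the latter under pullback.

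Throughout, $\M$ is a model $\infty$-category and $\N$ and $\cL$ are the localizations displayed above. Objects and maps of $\M$ keep their names in $\N$ and $\cL$. We write $\cS$ for the $\infty$-category of spaces in a universe in which $\M$ is small. All that we use about a localization $\cC\to\cD$ at a class of maps $S$ is that it inverts $S$, that restriction identifies $\Fun(\cD,\cS)$ with the full subcategory of $\Fun(\cC,\cS)$ on the functors that invert $S$, and that the same holds for presheaves.

We write $|{-}|$ and $\|{-}\|$ for the colimits of simplicial and bisimplicial spaces. Recall that $|{-}|$ preserves finite products, that $|\const(T)|\simeq T$, and that colimits of spaces are stable under base change. Latching and matching objects in degree $n$ are indexed, as usual, by the finite posets of non-identity injections into $[n]$ and of non-identity surjections out of $[n]$.

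Beyond such formalities, we quote three standard facts from \cite{HTT}.
\begin{itemize}
\item[(T1)] Let a finite simplicial set $K$ be the union of simplicial subsets $K'$ and $K''$. Then the colimit of a diagram $K\to\M$ is the pushout of its colimits over $K'$ and $K''$ along its colimit over $K'\cap K''$ \cite[Proposition 4.4.2.2]{HTT}.
\item[(T2)] Given $Z\colon\bD^{op}_{\leq n-1}\to\M$, any factorization $\Latch_n Z\to Z_n\to\Match_n Z$ of the canonical map determines an extension of $Z$ to $\bD^{op}_{\leq n}$ with these latching and matching maps \cite[A.2.9.14--A.2.9.16]{HTT}.
\item[(T3)] If $U_\bullet$ is a simplicial space and $U_n\to\Match_n U$ is surjective on $\pi_0$ for all $n\geq 0$, then $|U_\bullet|$ is contractible. This is \cite[Lemma 6.5.3.11]{HTT} for the $\infty$-topos $\cS$.
\end{itemize}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec statement}, we recall cylinder and path objects, state the theorem, and reduce it to three equivalences.
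\item In \S\ref{sec horizontal}, we establish the first of these, which takes place entirely in $\M$.
\item In \S\ref{sec first}, we pass from $\M$ to $\N$.
\item In \S\ref{sec second}, we pass from $\N$ to $\cL$, which finishes the proof.
\item In \S\ref{sec fibrant}, we deduce that $\M$ has the same localization as its subcategories of fibrant and of cofibrant objects.
\end{itemize}

\section{The fundamental theorem}\label{sec statement}

We use the resolutions of \cite[Definition 1.1]{MG3}.

\begin{defn}
A \bit{cylinder object} for $x\in\M$ is a cosimplicial object $X^\bullet$ with an identification $X^0\simeq x$, whose codegeneracies are weak equivalences and whose latching maps $\Latch_n X\to X^n$ are cofibrations for $n\geq 1$.

A \bit{path object} for $y\in\M$ is a simplicial object $Y_\bullet$ with an identification $Y_0\simeq y$, whose degeneracies are weak equivalences and whose matching maps $Y_n\to\Match_n Y$ are fibrations for $n\geq 1$.
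\end{defn}

As $[0]$ is terminal in $\bD$, there are canonical maps $X^\bullet\to\const(x)$ and $\const(y)\to Y_\bullet$. Their components are composites of codegeneracies or of degeneracies, and so are weak equivalences.

We need two routine facts about these objects (compare \cite[Proposition 1.5 and Lemma 2.2]{MG3}).

\begin{prop}\label{resolutions}
The following statements and their duals hold in $\M$.
\begin{enumerate}
\item\label{levelwise} If $X^\bullet$ is a cylinder object for a cofibrant object $x$, then each $X^n$ is cofibrant.
\item\label{existence} Each object $z$ has a path object $Z_\bullet$ for which all the maps $z\to Z_n$ are acyclic cofibrations.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\colon P\to\M$ be a diagram on a finite poset. List the elements as $p_0,\dots,p_r$, with smaller elements preceding larger ones, and put $P_i=\{p_0,\dots,p_i\}$ and $P_{-1}=\varnothing$. The nerve of $P_i$ is the union of the nerves of $P_{i-1}$ and $P_{\leq p_i}$, which meet in the nerve of $P_{<p_i}$. So by (T1),
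\[ \colim_{P_{i-1}}D\to\colim_{P_i}D \quad\text{is a pushout of}\quad \colim_{P_{<p_i}}D\to D(p_i). \]

For (\ref{levelwise}), take $P$ to be the poset of injections $[k]\to[n]$, and let $D$ send such an injection to $X^k$. The identity is the greatest element, so $\colim_P D\simeq X^n$. Thus $\varnothing\to X^n$ is a composite of pushouts of latching maps $\Latch_k X\to X^k$. These are all cofibrations, the one for $k=0$ being $\varnothing\to x$.

For (\ref{existence}), start with $Z_0=z$. For $n\geq1$, use (T2) to define $Z_n$ by factoring $\Latch_n Z\to\Match_n Z$ as an acyclic cofibration followed by a fibration. Now take $P$ to be the poset of surjections $[n]\to[k]$, where $s\leq t$ if $s$ factors through $t$, and let $D$ send such a surjection to $Z_k$. Then $p_0$ is the map $[n]\to[0]$ and the identity is the greatest element, so $\colim_{P_0}D\to\colim_P D$ is the map $z\to Z_n$. This is therefore a composite of pushouts of the maps $\Latch_k Z\to Z_k$ with $k\geq1$, and hence an acyclic cofibration. By two-out-of-three, the degeneracies of $Z_\bullet$ are weak equivalences.
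\end{proof}

The spaces $|\hom_\M(X^\bullet,y)|$ and $|\hom_\M(x,Y_\bullet)|$ are the spaces of \bit{left} and \bit{right homotopy classes of maps} of \cite{MG3}. In $\cL$, the maps $X^\bullet\to\const(x)$ and $\const(y)\to Y_\bullet$ become equivalences, and they give identifications
\begin{equation}\label{constant}
\hom_\cL(x,y)\xrightarrow{\ \sim\ }|\hom_\cL(X^\bullet,y)|\xrightarrow{\ \sim\ }\|\hom_\cL(X^\bullet,Y_\bullet)\|.
\end{equation}

\begin{thm}[Mazel-Gee]\label{main}
Let $X^\bullet$ be any cylinder object for a cofibrant object $x\in\M$, and let $Y_\bullet$ be any path object for a fibrant object $y\in\M$. Then all three maps in the diagram
\[ \begin{tikzcd}
{|\hom_\M(X^\bullet,y)|} \arrow{r} & {\|\hom_\M(X^\bullet,Y_\bullet)\|} \arrow{d} & {|\hom_\M(x,Y_\bullet)|} \arrow{l} \\
& {\hom_{\M[\bW^{-1}]}(x,y)}
\end{tikzcd} \]
are equivalences. Here the horizontal maps come from $\const(y)\to Y_\bullet$ and $X^\bullet\to\const(x)$, and the vertical map comes from the localization functor and \eqref{constant}. In particular, $\hom_\M(x,y)\to\hom_{\M[\bW^{-1}]}(x,y)$ is surjective on $\pi_0$.
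\end{thm}

\begin{proof}
Proposition \ref{invariance}(\ref{horizontal}) and its dual handle the horizontal maps. The composite of the left horizontal map with the vertical map is, under \eqref{constant}, the composite
\[ |\hom_\M(X^\bullet,y)|\longrightarrow|\hom_\N(X^\bullet,y)|\longrightarrow|\hom_\cL(X^\bullet,y)|. \]
These two maps are equivalences by Propositions \ref{first step} and \ref{second step}, so the vertical map is one too. The last assertion follows because $A_0\to|A_\bullet|$ is surjective on $\pi_0$ for every simplicial space $A_\bullet$.
\end{proof}

\begin{notn}
In \S\S\ref{sec horizontal}--\ref{sec second} we fix a cofibrant object $x$ and a cylinder object $X^\bullet$ for it. For $\cD\in\{\M,\N,\cL\}$ we write
\[ H_\cD=|\hom_\cD(X^\bullet,-)|\colon\cD\to\cS. \]
The localization functors induce maps $H_\M(z)\to H_\N(z)\to H_\cL(z)$, natural in $z\in\M$.
\end{notn}

\section{The equivalence $|\hom_\M(X^\bullet,y)|\simeq\|\hom_\M(X^\bullet,Y_\bullet)\|$}\label{sec horizontal}

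This part of the argument is the standard one, as in \cite[\S 6]{DK} and \cite[Proposition 2.1]{MG3}.

\begin{prop}\label{invariance}
The functor $H_\M$ has the following properties.
\begin{enumerate}
\item\label{acyclic} It inverts all acyclic fibrations.
\item\label{brown} It inverts all weak equivalences between fibrant objects.
\item\label{horizontal} For any path object $Z_\bullet$ for a fibrant object $z$, the map
\[ H_\M(z)\to|H_\M(Z_\bullet)|\simeq\|\hom_\M(X^\bullet,Z_\bullet)\| \]
is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
For (\ref{acyclic}), let $u\to v$ be an acyclic fibration. A lifting problem for $\partial\Delta^n\to\Delta^n$ against $\hom_\M(X^\bullet,u)\to\hom_\M(X^\bullet,v)$ is the same thing as a lifting problem for $\Latch_n X\to X^n$ against $u\to v$. This latching map is a cofibration for every $n\geq0$, so a lift exists. Now apply Lemma \ref{trivial fibrations} below.

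Part (\ref{brown}) is Ken Brown's argument. Given a weak equivalence $w\colon u\to v$ of fibrant objects, factor $(\mathrm{id},w)\colon u\to u\times v$ as a weak equivalence $j\colon u\to q$ followed by a fibration. Both projections $q\to u$ and $q\to v$ are acyclic fibrations. So $H_\M$ inverts $j$, which is a section of the first, and hence also $w$, which is $j$ followed by the second.

For (\ref{horizontal}), each $Z_n$ is fibrant by the dual of Proposition \ref{resolutions}(\ref{levelwise}). By (\ref{brown}), the map $\const(H_\M(z))\to H_\M(Z_\bullet)$ is then a levelwise equivalence.
\end{proof}

The fact about simplicial spaces that we just used is part of the Kan--Quillen model structure of \cite{MG1}; see also \cite[\S A.5]{SAG}. To stay independent of that theory, we deduce it from (T3).

\begin{lem}\label{trivial fibrations}
If a map $p\colon A\to B$ of simplicial spaces has the right lifting property against $\partial\Delta^n\to\Delta^n$ for all $n\geq0$, then $|p|$ is an equivalence.
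\end{lem}

\begin{proof}
For a simplicial set $K$, put $E(K)=A^K\times_{B^K}B$, using the internal hom of simplicial spaces. Consider the bisimplicial space $E_{m,n}=E(\Delta^n)_m$. Since $E(\Delta^0)=A$, the map $|p|$ factors as $|A|\to\|E_{\bullet,\bullet}\|\to|B|$. We show that both factors are equivalences.

Fix $n$. A simplicial homotopy $K\times\Delta^1\to K$ induces a simplicial homotopy $E(K)\to E(K\times\Delta^1)\to E(K)^{\Delta^1}$. As $\Delta^n\to\Delta^0$ is a simplicial homotopy equivalence, so is $A\to E(\Delta^n)$. Hence $|A|\to|E_{\bullet,n}|$ is an equivalence for every $n$, and so is the first factor.

Fix $m$ and a point $b\colon\Delta^m\to B$ of $B_m$, and let $U_\bullet$ be the fiber of $E_{m,\bullet}\to\const(B_m)$ over $b$. Then $U_n$ is the space of lifts along $p$ of the composite $\Delta^m\times\Delta^n\to\Delta^m\to B$, and $U_n\to\Match_n U$ is given by restricting lifts to $\Delta^m\times\partial\Delta^n$. This is surjective on $\pi_0$, because $\Delta^m\times\Delta^n$ is obtained from $\Delta^m\times\partial\Delta^n$ by attaching finitely many simplices along their boundaries. By (T3), the fiber $|U_\bullet|$ of $|E_{m,\bullet}|\to B_m$ over $b$ is contractible. Hence $|E_{m,\bullet}|\to B_m$ is an equivalence for every $m$, and so is the second factor.
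\end{proof}

\section{The equivalence $|\hom_\M(X^\bullet,y)|\simeq|\hom_\N(X^\bullet,y)|$}\label{sec first}

Inverting the acyclic cofibrations does not change the value of $H_\M$ at a fibrant object.

\begin{prop}\label{first step}
For every fibrant object $z\in\M$, the map $H_\M(z)\to H_\N(z)$ is an equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{resolutions}(\ref{existence}), there is a path object $Z_\bullet$ for $z$ such that each $z\to Z_n$ is an acyclic cofibration. Consider the commutative square
\[ \begin{tikzcd}
{|\hom_\M(X^\bullet,z)|} \arrow{r} \arrow{d} & {\|\hom_\M(X^\bullet,Z_\bullet)\|} \arrow{d} \\
{|\hom_\N(X^\bullet,z)|} \arrow{r} & {\|\hom_\N(X^\bullet,Z_\bullet)\|.}
\end{tikzcd} \]
The top map is an equivalence by Proposition \ref{invariance}(\ref{horizontal}). The bottom map is an equivalence because each $z\to Z_n$ is invertible in $\N$.

Since $z$ is fibrant, the dual of Proposition \ref{invariance}(\ref{acyclic}) says that the presheaf $|\hom_\M(-,Z_\bullet)|$ inverts all acyclic cofibrations. By the dual of Lemma \ref{yoneda} below, the map
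\[ |\hom_\M(a,Z_\bullet)|\to|\hom_\N(a,Z_\bullet)| \]
is therefore an equivalence for every $a\in\M$. Taking $a=X^m$ and passing to the colimit over $m$ shows that the right map of the square is an equivalence. Hence so is the left map.
\end{proof}

Here is the consequence of Yoneda's lemma invoked above. It is a form of the derived mapping space lemma of \cite[\S 2]{ACK}, which generalizes \cite[Theorem 7.2.8]{Cis}; see also \cite[\S 2]{Nuiten}.

\begin{lem}\label{yoneda}
Let $\ell\colon\cC\to\cD$ be a localization at a class of maps $S$, and let $c^\bullet$ be a cosimplicial object of $\cC$. If the functor $|\hom_\cC(c^\bullet,-)|$ inverts $S$, then the map
\[ \eta\colon|\hom_\cC(c^\bullet,-)|\to|\hom_\cD(\ell c^\bullet,\ell(-))| \]
induced by $\ell$ is an equivalence.
\end{lem}

\begin{proof}
Put $F=|\hom_\cC(c^\bullet,-)|$ and $G=|\hom_\cD(\ell c^\bullet,-)|$, so that $\eta$ is a map $F\to\ell^*G$. For any $T\colon\cD\to\cS$, consider the maps of spaces of natural transformations
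\[ \hom(G,T)\xrightarrow{\ \ell^*\ }\hom(\ell^*G,\ell^*T)\xrightarrow{\ \eta^*\ }\hom(F,\ell^*T). \]
Yoneda's lemma identifies both ends with $\lim_{[n]\in\bD}T(\ell c^n)$ and the composite with the identity. The first map is an equivalence because $\ell^*$ is fully faithful, so $\eta^*$ is an equivalence as well.

By hypothesis, $F$ lies in the essential image of $\ell^*$. Thus $\eta$ is a map in this full subcategory that induces an equivalence on maps into each of its objects. It is therefore an equivalence.
\end{proof}

\section{The equivalence $|\hom_\N(X^\bullet,y)|\simeq\hom_{\M[\bW^{-1}]}(x,y)$}\label{sec second}

Inverting the remaining weak equivalences does not change any value of $H_\N$.

\begin{prop}\label{second step}
For every object $z\in\M$, the map $H_\N(z)\to H_\cL(z)$ is an equivalence.
\end{prop}

\begin{proof}
By the universal properties of $\N$ and $\cL$, the functor $\N\to\cL$ is a localization at the image of $\bW$. So by Lemma \ref{yoneda}, we need only show that $H_\N$ inverts each weak equivalence $w\colon u\to v$ of $\M$.

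Choose acyclic cofibrations $i\colon u\to u'$ and $j\colon v\to v'$ with fibrant targets. Lifting $i$ against the fibration from $v'$ to the terminal object gives a commutative square
\[ \begin{tikzcd}
u \arrow{r}{w} \arrow{d}[swap]{i} & v \arrow{d}{j} \\
u' \arrow{r}[swap]{w'} & v'
\end{tikzcd} \]
in $\M$, and $w'$ is a weak equivalence by two-out-of-three. By Proposition \ref{invariance}(\ref{brown}), the functor $H_\M$ inverts $w'$. By Proposition \ref{first step}, the natural map $H_\M\to H_\N$ is an equivalence at $u'$ and at $v'$, so $H_\N$ inverts $w'$ too. Since $i$ and $j$ are invertible in $\N$, it follows that $H_\N$ inverts $w$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem}
The natural maps $H_\M\to H_\N\to H_\cL$ are defined before any path object or fibrant replacement is chosen. Those choices serve only to check that a given map is an equivalence, one object or one morphism at a time. This is why they need not be functorial.
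\end{rem}

\section{Localization of the fibrant objects}\label{sec fibrant}

We end by recovering, for model $\infty$-categories, the theorem of Cisinski mentioned in Remark \ref{comparison}. Write $\M^f\subset\M$ for the full subcategory of fibrant objects, and $\cL^f$ for its localization at the weak equivalences that it contains.

\begin{cor}\label{fibrant objects}
The functor $\cL^f\to\cL$ is an equivalence. Dually, the inclusion of the cofibrant objects induces an equivalence on localizations.
\end{cor}

\begin{proof}
The functor is essentially surjective because fibrant replacements exist. Every fibrant object receives an acyclic fibration from a bifibrant one, so it suffices to compare hom-spaces from a bifibrant object $x$ to a fibrant object $y$.

By the dual of Proposition \ref{resolutions}(\ref{existence}), there is a cylinder object $X^\bullet$ for $x$ in which each $X^n\to x$ is an acyclic fibration. It lies in $\M^f$ and becomes constant in $\cL^f$. Consider the maps
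\[ |\hom_\M(X^\bullet,y)|\to\hom_{\cL^f}(x,y)\to\hom_\cL(x,y). \]
The first is an equivalence by Proposition \ref{invariance}(\ref{brown}) and Lemma \ref{yoneda}, applied to $\M^f\to\cL^f$. The composite is an equivalence by Theorem \ref{main}. Hence so is the second.
\end{proof}

\end{document}
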